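# Point regular and point transitive automorphism groups of finite generalized hexagons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an automorphism group that is transitive on the points of a finite thick generalized hexagon is almost simple of Lie type. This was previously known for point primitive groups. We also prove that every involution of such a hexagon fixes a flag. As a corollary, no finite thick generalized hexagon, of any order, has a point regular automorphism group.

## 1. Introduction

A finite *generalized $n$-gon* of order $(s,t)$ is a point-line geometry whose incidence graph has diameter $n$ and girth $2n$, with $s+1$ points on each line and $t+1$ lines through each point. It is *thick* if $s,t\ge2$. For $n\geq 3$, thick examples exist only when $n=3,4,6,8$ [10]. Up to duality, the known thick hexagons are those of the groups $G_2(q)$ and ${}^3D_4(q)$. Our general reference is [23].

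A *Singer group* is an automorphism group that acts regularly on points. Desarguesian planes have cyclic Singer groups. For quadrangles the subject began with Ghinelli [14], whose conjecture on quadrangles of even order was proved by Feng [12] and Ott [19]. Bamberg and Giudici [1] showed that Singer groups of quadrangles are very varied. Feng and Li [13] classified them for the Payne derived quadrangles of $W(q)$, $q$ odd, and found that their nilpotency class is unbounded. The general problem of which groups occur is regarded as intractable at present [7]. Singer polygons are also the input for Essert's construction of panel-regular lattices in affine buildings [9]. For hexagons, abelian Singer groups are excluded by [20, Lemma 3.2]. To our knowledge the general existence question has remained open.

This question is part of the problem of determining all point transitive groups of hexagons. Buekenhout and Van Maldeghem [6] dealt with the groups of the Atlas. Schneider and Van Maldeghem [20] showed that a flag transitive group that is primitive on both points and lines is almost simple of Lie type. Bamberg, Glasby, Popiel, Praeger and Schneider [2] obtained the same conclusion from point primitivity alone, and some families of Lie type are studied in [15, 17]. Both reductions rest on the O'Nan–Scott theorem, which does not apply to imprimitive groups.

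In this paper we remove the primitivity hypothesis, and we settle the existence question for Singer hexagons in the negative. We make no assumption on $(s,t)$. In particular we allow $\gcd(s,t)=1$, which is not known to be impossible [2]. As a by-product, we show that a Singer group of a quadrangle with $st$ even is solvable.

The paper is organized as follows. Section 2 fixes notation and states the results. Section 3 contains lemmas on automorphisms and the proof that involutions fix flags. Section 4 excludes abelian normal subgroups, and Section 5 shows that the socle is simple. Section 6 completes the proof of the main theorem, and Section 7 contains concluding remarks.

## 2. Preliminaries

### 2.1. The eigenvalues of a generalized hexagon

Throughout, $\Gamma$ is a finite thick generalized hexagon of order $(s,t)$. Points and lines are called *elements*, and distances are measured in the incidence graph. Elements at distance $6$ are *opposite*. Any other two elements are joined by a unique shortest path. We write $x\sim y$ for distinct collinear points.

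The number $u=\sqrt{st}$ is an integer [10], and $s\le t^3$ [16]. For $c\in\{u,-u\}$ put
$$\Phi_c=u^2+1-c,\qquad X_c=s+t+c,\qquad B=\Phi_{-u},\qquad C=\Phi_u,\qquad \sigma=(s+1)(t+1).$$
There are $v=(s+1)BC$ points and $(t+1)BC$ lines. The numbers $B$ and $C$ are odd, coprime to each other and coprime to $st$. With $\delta=(\sqrt s-\sqrt t)^2$ we have $X_{-u}=u+\delta$ and $X_u=3u+\delta$. Also
$$\Phi_c+X_c=\sigma,\qquad \Phi_c-X_{-c}=(s-1)(t-1),\qquad BC-X_uX_{-u}=(s^2-1)(t^2-1).\tag{2.1}$$

Let $A$ be the adjacency matrix of the collinearity graph, and put $M=A-(s-1)I$. The eigenvalues of $M$ are $u^2+1$, which is simple, and $u$, $-u$, $-(s+t)$ [5, §6.5]. Let $1,\chi_u,\chi_{-u},\chi_*$ be the characters of $\operatorname{Aut}(\Gamma)$ on the respective eigenspaces. They are integer valued, because the eigenspaces are rational.

For an automorphism $g$, let $d_i(g)$ be the number of points $x$ at distance $2i$ from $x^g$. The matrix of the distance $4$ relation on points is $MA-s(t+1)I$. Suppose that $g$ fixes no point. Then $\operatorname{tr}g=0$, $\operatorname{tr}(gM)=d_1(g)$ and $\operatorname{tr}(gM^2)=d_2(g)-(s-1)d_1(g)$. We compute the trace of $gR(M)$ for $R(x)=x+s+t$, $x^2-u^2$ and $(x-e)(x+s+t)$, where $e=\pm u$. This gives
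$$d_1(g)=\sigma+X_u\chi_u(g)+X_{-u}\chi_{-u}(g),\tag{2.2}$$
$$d_2(g)-(s-1)d_1(g)=BC+X_uX_{-u}\chi_*(g),\tag{2.3}$$
$$d_2(g)+(t+1-e)d_1(g)=\sigma\Phi_e-2eX_{-e}\chi_{-e}(g).\tag{2.4}$$
Identities of this kind go back to Benson [4]; for hexagons see [21].

### 2.2. Summary of the main results

**Theorem 2.1.** *Every involution in $\operatorname{Aut}(\Gamma)$ fixes an incident point-line pair.*

For $\gcd(s,t)>1$, it was shown in [20, Lemma 3.2] that an involution fixes a point *or* a line.

**Theorem 2.2.** *Let $G\le\operatorname{Aut}(\Gamma)$ be transitive on points. Then $G$ is almost simple of Lie type, and the stabilizer of a point in its socle has even order.*

The Tits group is counted as a group of Lie type.

**Corollary 2.3.** *A finite thick generalized hexagon has no Singer group, and no solvable point transitive automorphism group.*

**Proposition 2.4.** *A Singer group of a finite thick generalized quadrangle of order $(s,t)$ with $st$ even has odd order, and hence is solvable.*

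The strategy is as follows. For a fixed-point-free automorphism of prime order $p$, reduction modulo $p$ determines some of the character values in (2.2)–(2.4) exactly. The case $p=2$ gives Theorem 2.1. For an abelian normal subgroup we sum these exact values over the subgroup and obtain a numerical contradiction. For a socle with several factors we use Theorem 2.1 to produce nontrivial point stabilizers, and show that one of them fixes too large a subhexagon.

The reduction to almost simple groups and Corollary 2.3 use the Feit–Thompson theorem [11], but not the classification of finite simple groups. The classification enters only at the end of Section 6.

## 3. Automorphisms of a generalized hexagon

### 3.1. Traces modulo a prime

The next lemma is a standard fact of modular representation theory. Reduction of eigenspaces modulo $p$ was applied to Singer quadrangles by Ott [19], and to partial difference sets by Nelson and Swartz [18].

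**Lemma 3.1.** *Let $M$ be a symmetric integer matrix with integer eigenvalues. Let $g$ be a fixed-point-free permutation matrix of prime order $p$ that commutes with $M$. For each residue class modulo $p$, the traces of $g$ on the eigenspaces of $M$ with eigenvalue in that class have sum $0$.*

*Proof.* Write the minimal polynomial of $M$ as $f_1f_2$, where the roots of $f_1$ are the eigenvalues in the given class. The resultant of $f_1$ and $f_2$ is prime to $p$. So the permutation module over $\mathbb Z_{(p)}$ is the direct sum of $\ker f_1(M)$ and $\ker f_2(M)$. This module is free over the local ring $\mathbb Z_{(p)}[\langle g\rangle]$. Hence $\ker f_1(M)$ is free too, and $g$ has trace $0$ on it. ∎

*Proof of Theorem 2.1.* Suppose that an involution $z$ fixes no point. Then $v$ is even, so $s$ is odd and $\sigma$ is even. Thus $u^2+1\equiv-(s+t)\pmod 2$, while $u^2+1\not\equiv\pm u\pmod2$. Lemma 3.1 gives $\chi_*(z)=-1$. Moreover $d_2(z)=0$, since otherwise $z$ fixes the midpoint of a path of length $4$ from $x$ to $x^z$. Now (2.3) reads
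$$-(s-1)d_1(z)=(s^2-1)(t^2-1),$$
which is impossible. So $z$ fixes a point, and dually a line. These are not opposite, so $z$ fixes every element of the shortest path between them. ∎

*Proof of Proposition 2.4.* The group has order $(s+1)(st+1)$. Suppose that it contains an involution $z$. Then $s$ is odd and $t$ is even. Two noncollinear points have $t+1$ common neighbours, an odd number, and $z$ fixes no point. Hence $x\sim x^z$ for every point $x$.

For a quadrangle, $M=A-(s-1)I$ has eigenvalues $st+1$, $0$ and $-(s+t)$, and the first and last are odd. By Lemma 3.1, $z$ has trace $-1$ on the last eigenspace. Therefore $(s+1)(st+1)=\operatorname{tr}(zM)=st+1+s+t$, which forces $s=1$, a contradiction. Solvability follows from [11]. ∎

### 3.2. Fixed substructures

For $K\le\operatorname{Aut}(\Gamma)$, let $F(K)$ be the subgraph of the incidence graph formed by the elements fixed by $K$. It contains the shortest path between any two of its non-opposite elements. If it contains a cycle, it is a subhexagon, not necessarily thick.

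**Lemma 3.2.** *Suppose that $F=F(K)$ contains a cycle, and take all valencies in $F$.*

1. *Each element of $F$ is opposite some element of any given cycle of $F$. Opposite elements of $F$ have equal valency.*
2. *The neighbours of an element of valency at least $3$ all have the same valency. Hence $F$ is thick if two adjacent elements have valency at least $3$, and $F$ has an order if all its points or all its lines do. If $F$ has a point of valency $t+1$ on a line of valency $s+1$, then $K=1$.*
3. *Either $F$ has an order $(s',t')$ with $s',t'\geq1$, or $F$ arises from a complete bipartite graph on $m_1\le s+1$ points and $m_2\le t+1$ lines by subdividing each edge into a path of length $3$.*
4. *If $K\ne1$ and $F$ has order $(s',t')$, then $s't'\le u$.*

*Proof.* (1) An element of the cycle farthest from the given element must be opposite it, by uniqueness of shortest paths. Projection gives a $K$-equivariant bijection between the neighbours of two opposite fixed elements.

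(2) Let $y_1,y_2,y_3$ be distinct neighbours of $y$ in $F$. Extend $y,y_3$ to a path of length $5$ in $F$. Its end is opposite both $y_1$ and $y_2$, so (1) applies. The remaining statements follow by connectivity.

Part (3) is the structure theorem for weak polygons [23, Theorem 1.6.2], and (4) is Thas's inequality [22]. ∎

### 3.3. Commuting automorphisms

We say that a group $U$ *slides* a point $x$ along a line $L$ if $x$ lies on $L$ and $U_L$ moves $x$. Every $4$-cycle in the collinearity graph lies within a line. The use of this fact for commuting automorphisms is taken from [20, 2].

**Lemma 3.3.** *Let $U,V\le\operatorname{Aut}(\Gamma)$ with $[U,V]=1$.*

1. *If $U$ slides $x$ along $L$ and $V$ slides $x$ along $L'$, then $L=L'$.*
2. *If $V$ slides $x$ along $L$, then $U_x$ fixes $L$.*
3. *If $x,y$ lie on $L$, and $U_x\not\le U_y$ and $V_y\not\le V_x$, then $U$ slides $y$ along $L$ and $V$ slides $x$ along $L$.*

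*Proof.* (1) Let $a\in U_L$ and $b\in V_{L'}$ move $x$. Either $x^b\in\{x^a,x^{a^{-1}}\}$, or $x,x^a,x^{ab},x^b$ is a $4$-cycle. In both cases $x^b$ lies on $L$.

(2) If $b\in V_L$ moves $x$, then $U_x$ fixes both $x$ and $x^b$.

(3) Take $a\in U_x\setminus U_y$ and $b\in V_y\setminus V_x$. Then $x,y,x^b,y^a$ is a $4$-cycle, so it lies within $L$. Hence $a$ and $b$ fix $L$. ∎

## 4. Abelian normal subgroups

From now on $G\le\operatorname{Aut}(\Gamma)$ is transitive on points.

**Theorem 4.1.** *The group $G$ has no nontrivial abelian normal subgroup.*

Suppose for a contradiction that $N$ is a nontrivial elementary abelian normal $p$-subgroup of $G$, and put $n=|N|$.

### 4.1. The orbits of $N$

**Lemma 4.2.** *The group $N$ is semiregular on points, and $p$ is odd.*

*Proof.* The groups $N_x$ all have the same order. If $x,y$ lie on $L$ and $N_x\ne N_y$, then $N$ slides $x$ along $L$ by Lemma 3.3(3). By Lemma 3.3(1), this happens for at most one line through $x$. So $N_x$ fixes at least $t$ lines through $x$ pointwise, and $N_y=N_x$ for every point $y$ on them.

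Repeating this at each such $y$ shows that $F(N_x)$ contains a cycle. The last line through $x$ is fixed as well, so $N_x=1$ by Lemma 3.2(2). Theorem 2.1 shows that $p\neq2$. ∎

Let $n_i$ be the number of points of $x^N$ at distance $2i$ from $x$. It is independent of $x$, and
$$\sum_{1\ne g\in N}d_i(g)=vn_i.\tag{4.1}$$

**Lemma 4.3.** *One of the following holds.*

- *Type I: $n_1=0$, $N$ is semiregular on lines, and $s,t$ are coprime squares.*
- *Type II: $n_1=2$, $N$ is semiregular on lines, $p\ne3$, and $n_2\ge2(s-1)$.*
- *Type III: $n_1\ge2$, $p\mid s+1$, and each point lies on exactly one line $L$ with $N_L\ne1$.*

*Proof.* Put $D=\{a\in N:x^a\sim x\}$. If $a,b\in D$ and $b\ne a^{\pm1}$, then $x,x^a,x^{ab},x^b$ lie on a line, and this line is fixed by $a$ and $b$. So there are three possibilities: $D$ is empty; $D=\{a,a^{-1}\}$ and $a$ does not fix the line $xx^a$; or $D=N_L\setminus\{1\}\neq\emptyset$ for a line $L$ through $x$.

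By transitivity the same possibility holds at every point. In the first two, no line has a nontrivial stabilizer. In the third, $N_L$ is semiregular on the points of $L$, and we have Type III.

In the first case $d_1(g)=0$ for $1\ne g\in N$. A prime dividing $s$ and $t$ would divide $X_u$ and $X_{-u}$ but not $\sigma$, contrary to (2.2). So $s,t$ are coprime, and both are squares.

In the second case $p\ne3$, since otherwise $x,x^a,x^{a^2}$ lie on a line fixed by $a$. Suppose that $g\in N$ and that $y\sim y^g$ on a line $L$. Each of the other $s-1$ points $w$ of $L$ is at distance $4$ from $w^g$, by the path $w,L,y^g,L^g,w^g$. This path determines $y$ from $w$. So $d_2(g)\ge(s-1)d_1(g)$, and (4.1) gives $n_2\ge2(s-1)$. ∎

**Lemma 4.4.** *There are $c,e\in\{u,-u\}$ such that $n$ divides $\Phi_c$ and $-(s+t)\equiv e\pmod p$. For $1\ne g\in N$, we have $\chi_{-e}(g)=0$ if $e=c$, and $\chi_{-e}(g)=-1$ if $e=-c$. Moreover,*
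$$n_2+(t+1-e)n_1=\frac{(n-1)(\sigma+c-e)}{(s+1)\Phi_{-c}}.\tag{4.2}$$

*Proof.* We know that $n\mid v$. Suppose that $p\nmid BC$. Then $n\mid s+1$, and the eigenvalues in the class of $u^2+1$ modulo $p$ are $u^2+1$ and $-(s+t)$. So $\chi_*(g)=-1$ for $1\neq g\in N$. Summing (2.3) shows that $v$ divides $(n-1)(s^2-1)(t^2-1)$. This number is positive and less than $v$, a contradiction.

Hence $p\mid\Phi_c$ for one value of $c$. Thus $u^2+1\equiv c\not\equiv-c\pmod p$, and $p\nmid st$.

In Type III, $N$ is semiregular on a set of $tBC$ lines, so $n\mid\Phi_c$. In Types I and II, $n$ divides both $(s+1)BC$ and $(t+1)BC$. If $n\nmid\Phi_c$, then $s\equiv t\equiv-1\pmod p$. This gives $c^2\equiv1$ and $c\equiv2$, so $p=3$. That is excluded in Type II, and also in Type I, where $s$ is a square. So $n\mid\Phi_c$ in all cases.

Suppose that $-(s+t)\not\equiv\pm u\pmod p$. Then Lemma 3.1 gives $\chi_c(g)=-1$ and $\chi_{-c}(g)=0$, so $d_1(g)=\Phi_c$ by (2.2). Hence $v$ divides $(n-1)\Phi_c$. This is impossible, because $v\ge3BC>\Phi_c^2$.

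So $e$ exists, and Lemma 3.1 gives the stated values of $\chi_{-e}$. In both cases the right side of (2.4) equals $\Phi_c(\sigma+c-e)$. Summing over $N\setminus\{1\}$ gives (4.2). ∎

Write $\Phi=\Phi_c=nm$ and $\Phi'=\Phi_{-c}=\Phi+2c$. The integer $m$ is odd.

### 4.2. Proof of Theorem 4.1 for Type I

Here $d_1(g)=0$ for $1\ne g\in N$. By (2.2) and Lemma 4.4, $X_e$ divides $\Phi$. Put $h=\gcd(\Phi',\sigma+c-e)$ and $Z=\Phi'/h$. Then $Z\mid n-1$ by (4.2), and $h$ and $X_e$ are odd and coprime. We claim that
$$Z\ge3u\ \text{ if }c=u,\qquad Z\ge2u\ \text{ if }c=-u.\tag{4.3}$$

Suppose that $e=-c$. Since $\sigma+2c=\Phi'+X_c$, we have $h\mid X_c$. By (2.1), both $h$ and $X_e$ divide $(s-1)(t-1)$. So does $8$, because one of $s,t$ is an odd square. Thus $8hX_e\le(s-1)(t-1)<\Phi'$, and $Z>8X_e\ge8u$.

Suppose that $e=c$. Then $h$ and $X_c$ divide the even number $\sigma=\Phi+X_c$, so
$$Z\ge \frac{2X_c\Phi'}{\Phi+X_c}.$$
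If $c=u$, then $X_u\le C$, and we get $Z\ge X_uB/C>3u$.

If $c=-u$, then $u+\delta$ divides $B$, and hence divides $\delta^2-\delta+1$. As $s\neq t$, we have $\delta\geq 1$, and it follows that $(\delta-1)^2\ge u$. Now $u$ is a product of two coprime integers greater than $1$. The case $u=6$ has $\delta=1$ and is excluded, so $u\ge10$ and $\delta\ge5$. Therefore $\delta(u-1)^2\ge3u^2$, which is equivalent to $X_{-u}C\ge u(B+X_{-u})$. Hence $Z\ge2u$, and (4.3) is proved.

Since $n$ and $Z$ are odd, $n>2Z$. Thus $m<B/(4u)<u$. Modulo $Z$ we have $m\equiv nm=\Phi'-2c\equiv-2c$. So $Z$ divides the odd number $m+2c$. But $|m+2c|<3u$ if $c=u$, and $|m+2c|<2u$ if $c=-u$. This contradicts (4.3).

### 4.3. Proof of Theorem 4.1 for Types II and III

In both types $n_1\ge2$. If $c=e=-u$, then (4.2) and $n\le B$ give $2(t+1+u)C<(t+1)B$. This is false, because $2C-B\ge-1$ and $2uC>t+1$. So $(c,e)\ne(-u,-u)$.

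**Type II.** The left side of (4.2) is at least $2X_{-e}$, so
$$2(s+1)X_{-e}\Phi'<\Phi(\sigma+c-e).\tag{4.4}$$
If $c=u$, then $\Phi<\Phi'$, and so $2(s+1)X_{-e}<\sigma+u-e$. This fails for both values of $e$, since $2X_{-u}\ge s+t$ and $X_u=s+t+u$.

If $c=-u$ and $e=u$, the right side of (4.4) is $B(\sigma-2u)=C\sigma+2uX_{-u}$. Since $2X_{-u}-t-1=s-1+\delta$, the inequality becomes
$$(s+1)(s-1+\delta)C<2u(u+\delta).$$
The left side is at least $3(1+\delta)C$, and $3C>2u^2$. This is a contradiction.

**Type III.** Here $p\mid\sigma$, so $e=c$, and hence $c=e=u$. Put
$$j=\frac{(n-1)(t+1)}B=n_2+(t+1-u)n_1,\qquad k=t+1-jm.$$
Then $j$ is a positive even integer. From $nm=C=B-2u$ we obtain
$$(m+2u)(t+1)=kB.\tag{4.5}$$
In particular $k\ge1$.

Suppose that $m=1$. Since $\gcd(2u+1,B)$ divides $3$, we get $B\mid3(t+1)$. As $B>2(t+1)$, it follows that $B=3(t+1)$, that is, $u-2=(3-s)t$. This fails for $s=2$, where $u\le t$, and for $s\ge3$, where $u\ge3$. So $m\ge3$.

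If $k=1$, then $m\mid t$, although $C$ is coprime to $t$. If $k=2$, then (4.5) gives $m\equiv2\pmod t$, although $3\le m<t$. So $k\ge3$, and $m<t/2$.

If $t\le u$, the left side of (4.5) is less than $\frac52u(u+1)<3B$, a contradiction. If $t>u$, put $\ell=t+1-u\ge2$. Then $j\ge2\ell$, so $2\ell m<t+1=u+\ell$. This gives $\ell<u/5$ and $m<(u+\ell)/4<0.3u$. The left side of (4.5) is then less than $2.3u\cdot1.2u<3B$, again a contradiction.

This completes the proof of Theorem 4.1. ∎

## 5. The socle of a point transitive group

By Theorem 4.1, the socle of $G$ is a direct product $T_1\times\dots\times T_k$ of nonabelian simple groups.

**Theorem 5.1.** *We have $k=1$, so $G$ is almost simple.*

Assume that $k\ge2$. For a point $x$ put
$$K^i_x=(T_i)_x,\qquad o(x)=(|K^1_x|,\dots,|K^k_x|).$$
The group $G$ permutes the factors, so the product of the entries of $o(x)$ is independent of $x$. Each $T_i$ is subnormal, so its orbit lengths on points divide $v$. By [11] and Theorem 2.1, each $T_i$ has a nontrivial point stabilizer.

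**Lemma 5.2.** *Let $K=K^i_x\ne1$. Then $F(K)$ is not a subhexagon of order $(s,t')$ with $t'+1\ge(t+1)/2$. Nor is it one of order $(s',t)$ with $s'+1\ge(s+1)/2$.*

*Proof.* In the first case Lemma 3.2(4) gives $st'^2\le t\le2t'+1$. So $t'=1$ and $s\le t\le3$. By Lemma 3.2(2), $K$ acts faithfully on the $t-t'$ lines through $x$ outside $F(K)$. Hence $t=3$ and $|K|=2$, and $s=3$ because $st$ is a square. The second case similarly gives $s=t=3$ and $|K|=2$.

Thus $|T_i|$ divides $2v=2^3\cdot7\cdot13$. By Burnside's $p^aq^b$ theorem, both $7$ and $13$ divide $|T_i|$. By Sylow's theorem, $T_i$ has eight Sylow $7$-subgroups. So it embeds in $S_8$, which has no element of order $13$. ∎

We say that the index $i$ *varies* on a line $L$ if $K^i_x$ is not the same for all points $x$ of $L$. If $i$ does not vary on $L$, then $K^i_x$ fixes $L$ pointwise for each $x$ on $L$.

**Lemma 5.3.** *If $o$ is constant on $L$ and two indices $i,j$ vary on $L$, then $T_i$ and $T_j$ slide a common point along $L$.*

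*Proof.* Given two partitions of a set, each with more than one part, some pair of elements is separated by both. So there are $x,y$ on $L$ with $K^i_x\ne K^i_y$ and $K^j_x\ne K^j_y$. Since $o(x)=o(y)$, Lemma 3.3(3) applies with $T_i,T_j$ in either order. ∎

### 5.1. Proof of Theorem 5.1 when $o$ is constant

Here all the groups $K^i_x$ are nontrivial. Call a line *special* if at least two indices vary on it.

Let $i,j$ vary on $L$, and let $x$ be the point given by Lemma 5.3. By Lemma 3.3(2), $K^i_x$ is a proper subgroup of $(T_i)_L$. Comparing orders shows that $T_i$ slides every point of $L$ along $L$, and likewise so does $T_j$. By Lemma 3.3, for each point $y$ of $L$, every $K^l_y$ fixes $L$ and no factor slides $y$ along another line. By transitivity, each point therefore lies on exactly $\varepsilon$ special lines, where $\varepsilon\in\{0,1\}$.

On a nonspecial line, at least one of the indices $1,2$ does not vary. For $i\in\{1,2\}$, consider the graph formed by all points and the nonspecial lines on which $i$ does not vary. For some $i$, this graph has a component $Y$ whose points have mean valency
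$$\mu\ge(t+1-\varepsilon)/2.$$
The group $K=K^i_x$ is the same for all points $x$ of $Y$, and it fixes the lines of $Y$ pointwise.

We claim that $\mu\ge3/2$. This is clear unless $t=2$ and $\varepsilon=1$. In that case, at each point of $Y$, the group $K$ fixes a line of $Y$ and the special line. So it fixes the third line. No factor slides a point along that line, so $K$ fixes it pointwise, and it belongs to $Y$. Hence $\mu=2$.

Since $\mu\ge(s+1)/s$, the graph $Y$ has at least as many edges as vertices, and so it contains a cycle. By Lemma 3.2(1) and (2), $F(K)$ has order $(s,t')$ for some $t'$. Moreover $t'+1\ge\mu+\varepsilon\ge(t+1)/2$. This contradicts Lemma 5.2.

### 5.2. Proof of Theorem 5.1 when $o$ is not constant

Call a line *pure* if $o$ is constant on it, and *mixed* otherwise. Each point lies on the same number $r\ge1$ of mixed lines.

Suppose that $x,y$ lie on $L$ and $o(x)\ne o(y)$. The products of the entries agree, so there are $i\ne j$ with $|K^i_x|>|K^i_y|$ and $|K^j_y|>|K^j_x|$. By Lemma 3.3(3), $T_j$ slides $x$ and $T_i$ slides $y$ along $L$. So every point of a mixed line is slid along it by some factor. Since $o$ is constant on orbits of the socle, it also follows that $s\ge3$.

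**Lemma 5.4.** *We have $r(s+1)\ge C$. In particular $r\ge2$.*

*Proof.* Let $W_1,\dots,W_m$ be the level sets of $o$. They are permuted transitively by $G$, and $m\ge2$. Let $f_l$ be the characteristic vector of $W_l$ minus the constant vector with entries $1/m$. Then
$$\sum_L\Big(|L\cap W_l|-\frac{s+1}m\Big)^2=f_l^{T}\big(M+(s+t)I\big)f_l\le X_u\|f_l\|^2 .$$
Sum over $l$. The right side becomes $X_uv(1-1/m)$. Each of the $(t+1-r)v/(s+1)$ pure lines contributes $(s+1)^2(1-1/m)$ to the left side. Hence $(t+1-r)(s+1)\le X_u$, that is, $r(s+1)\ge C$. Finally $C>s+1$, because $s(t-1)^2>t$ for $s\ge3$. ∎

Since $r\ge2$, Lemma 3.3(1) shows that exactly one factor $T_j$ slides a given point $x$ along any line. We call $j$ the *type* of $x$. At least two types occur on each mixed line. For $x$ of type $j$ and $i\ne j$, we have two facts.

- **(F1)** If $L$ is a mixed line through $x$, then $K^i_x=(T_i)_L$. The points of $L$ moved by this group are exactly those of type $i$. This follows from Lemma 3.3(2) and the definition of type.
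- **(F2)** $F(K^i_x)$ contains a cycle whose points have valency at least $r$ in $F(K^i_x)$. Indeed, $K^i_x$ fixes the points of $x^{T_j}$ and the mixed lines through them. Each such point is on $r\geq 2$ of these lines, and each such line contains at least two of these points.

Fix a mixed line $L_0$ and a type $i_0$ that occurs on $L_0$ at least once and at most $(s+1)/2$ times. Take a point $x_0$ on $L_0$ of type $j_0\ne i_0$, and put $K_0=K^{i_0}_{x_0}$. By (F1), $K_0\ne1$ and $L_0$ has valency at least $(s+1)/2$ in $F(K_0)$.

If $r=t+1$, then (F2) and Lemma 3.2 show that $F(K_0)$ has order $(s',t)$ with $s'+1\ge(s+1)/2$. This contradicts Lemma 5.2. So every point lies on a pure line. By Lemma 5.3 and the uniqueness of types, at most one index varies on a pure line.

Let $x$ have type $j$, and let $y$ be a point of type $i\ne j$ on a mixed line $L$ through $x$. Suppose that $i$ does not vary on some pure line $L'$ through $x$. Then $K^i_x$ fixes $L'$ pointwise, and $x$ has valency at least $3$ in $F(K^i_x)$. By Lemma 3.2(2), $K^i_x$ fixes $L$ pointwise, contrary to (F1).

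So $i$ is the unique index that varies on each pure line through $x$. In particular, only the types $i$ and $j$ occur on the mixed lines through $x$. For $l\notin\{i,j\}$, the group $K^l_x$ therefore fixes every line through $x$ pointwise. It is trivial by (F2) and Lemma 3.2(2).

By transitivity, the order $\alpha=|K^j_x|$, where $j$ is the type of $x$, is independent of $x$.

**The case $\alpha>1$.** The group $T_j$ does not slide $y$. So Lemma 3.3(3) gives $K^j_x\le K^j_y$ or $K^i_y\le K^i_x$. By symmetry we may assume that $K=K^j_x\le K^j_y$.

By (F2) at $y$ and Lemma 3.2(1), the point $x$ has valency at least $r$ in $F(K)$. Also $K$ fixes $L$, by (F1) at $y$, and it fixes the $t+1-r$ pure lines through $x$ pointwise. So the valency of $x$ is at least
$$\max(r,\;t+2-r)>(t+1)/2.$$
It cannot equal $t$, so it is at least $3$. By Lemma 3.2(2), $F(K)$ has order $(s,t')$ with $t'+1>(t+1)/2$. This contradicts Lemma 5.2.

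**The case $\alpha=1$.** Now, at each point $x$, exactly one of the groups $K^l_x$ is nontrivial. Also $|T_{j_0}|=|x_0^{T_{j_0}}|$ divides $v$.

By [11] and Burnside's transfer theorem, the order of a nonabelian simple group is divisible by $8$ or $12$. So $s\equiv3\pmod4$. Also $s\ne3$, since $s=3$ gives $v\equiv4\pmod 8$ and $3\nmid v$. Thus $s\ge7$, and $t\ge3$ because $2s$ is not a square. It follows that $s(t-2)\ge u^2/3>u+1$, that is, $C>2(s+1)$. Hence $r\ge3$ by Lemma 5.4.

In $F(K_0)$, both $x_0$ and $L_0$ now have valency at least $3$. So $F(K_0)$ is a thick hexagon. The group $T_{j_0}$ centralizes $K_0$ and so acts on it. By Theorem 2.1 applied to $F(K_0)$, an involution of $T_{j_0}$ fixes a point $w$ of $F(K_0)$. Then $K^{i_0}_w$ and $K^{j_0}_w$ are both nontrivial, a contradiction.

This completes the proof of Theorem 5.1. ∎

*Proof of Corollary 2.3.* A point transitive group is almost simple, so it is not solvable. It contains an involution, which fixes a point by Theorem 2.1. So it is not regular. ∎

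## 6. The socle is of Lie type

**Lemma 6.1.** *A nontrivial automorphism fixes at most $(s+1)B=v/C$ points. If a group $H$ of automorphisms centralizes an involution $z\in\operatorname{Aut}(\Gamma)$, then $H$ has an orbit of length at most $(\sqrt u+1)B$ on the elements of $F(\langle z\rangle)$.*

*Proof.* Let $F$ be the fixed substructure. If $F$ contains no flag, its points are pairwise opposite, and there are at most $v/(1+s(t+1))<v/C$ of them. By Theorem 2.1 this case does not occur for involutions. If $F$ contains a flag, it is connected, and there are three cases.

Suppose that $F$ is a tree. Its diameter is at most $6$, since the ends of a path of length $7$ are joined in $F$ by a shorter path. So $F$ lies within distance $3$ of a central element, which $H$ fixes. Thus $F$ has at most $(s+1)(u^2+1)$ points.

Suppose that $F$ is a subhexagon of order $(s',t')$. By Lemma 3.2(4), it has at most $(s'+1)B$ points and at most $(t'+1)B$ lines. Moreover $\min(s',t')\le\sqrt u$.

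Otherwise $F$ is a subdivided complete bipartite graph as in Lemma 3.2(3). It has $m_1(m_2+1)\le(s+1)(t+2)$ points. Its points of valency at least $3$, or its lines of valency at least $3$, form a nonempty $H$-invariant set of size at most $\max(s,t)+1\le B$. ∎

We use the following consequence of [8, Theorem 5.2A]. If $m\ge19$ and $1\le k\le m/3$, then a subgroup of $A_m$ of index less than $\binom mk$ contains the pointwise stabilizer of some $k-1$ letters.

**Proposition 6.2.** *The socle $T$ of $G$ is not an alternating group.*

*Proof.* Suppose that $T=A_n$. The number $BC$ is odd and divides $|G|$, so it divides $n!$.

*Step 1: $u\ge5$.* Otherwise $(s,t)$ is $(2,2)$, $(3,3)$, $(4,4)$, $(2,8)$ or $(8,2)$. An automorphism of prime order $p>\max(s,t)$ fixes no flag, since it would then fix every element. So $p$ divides the number $\sigma BC$ of flags.

For $(2,2)$ we have $7\mid BC$, so $5$ divides $|T|$; but $5\nmid\sigma BC$. In the other cases $13\mid BC$, so $11$ divides $|T|$; but $11\nmid\sigma BC$.

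*Step 2: $n\ge31$.* Each prime divisor of $BC=u^4+u^2+1$ is $3$ or is congruent to $1$ modulo $3$, and $9\nmid BC$. At least one of $B,C$ is prime to $7$, and if $n\le30$ it divides $3\cdot13^2\cdot19$. The divisors of this number of the form $y^2+y+1$ with $y\ge1$ are $3,13,57,507$, with $y=1,3,7,22$.

So $u\in\{7,8,22,23\}$ by Step 1. Then $BC$ is divisible by the prime $43$, $73$, $463$ or $79$ respectively, a contradiction.

*Step 3.* The proportion of points fixed by $g\in G$ is $|g^G\cap G_x|/|g^G|$. The involution $z=(1\,2)(3\,4)$ fixes a point, so Lemma 6.1 gives $C\le|z^G|=3\binom n4$. Hence $u+1<n^2/\sqrt8$. Since $s\le t^3$, we have $s\le u^{3/2}$. Therefore
$$(\sqrt u+1)B<\frac{n^5}{12}<\binom{n-4}9,\qquad s+1<\frac{n^3}4<\binom{n-12}5 .$$
The two comparisons with binomial coefficients hold at $n=31$, and the ratios increase with $n$.

Apply Lemma 6.1 to the subgroup $A_{n-4}$ that centralizes $z$. By the first inequality, a natural subgroup $A_{n-12}$ fixes an element. If that element is a line, the second inequality shows that a natural subgroup $A_{n-16}$ fixes one of its points. So in either case a point stabilizer contains a natural $A_{n-16}$.

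The proportion of points fixed by a $3$-cycle is then at least
$$\frac{(n-16)(n-17)(n-18)}{n(n-1)(n-2)}\ge\frac{15\cdot14\cdot13}{31\cdot30\cdot29}>\frac1{10}.$$
Lemma 6.1 gives $C<10$, contrary to Step 1. ∎

*Proof of Theorem 2.2.* By Theorem 5.1, $G$ is almost simple, and its socle $T$ is not alternating by Proposition 6.2. Buekenhout and Van Maldeghem [6] proved that no almost simple group with sporadic socle acts transitively on the points of a finite thick generalized hexagon. By the classification of finite simple groups, $T$ is of Lie type. An involution of $T$ fixes a point, and the groups $T_x$ are conjugate in $G$. So they all have even order. ∎

## 7. Concluding remarks

We have shown that the variety of Singer groups found for quadrangles in [1, 13] has no counterpart for hexagons, where there are none at all. One consequence is that the panel-regular lattices of [9] have no analogue of type $\widetilde G_2$. Suppose that a type-preserving group acts regularly on the panels of each type in a locally finite thick building of type $\widetilde G_2$. Then the stabilizer of a vertex whose link is a hexagon is a Singer group of that hexagon, contrary to Corollary 2.3.

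Theorem 2.2 does not show that every point transitive hexagon is classical. It reduces that problem to the groups of Lie type, where Theorem 2.1 and Lemma 6.1 restrict the possible point stabilizers. For quadrangles, Proposition 2.4 leaves open whether a Singer group can be nonsolvable when $s$ and $t$ are both odd.
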